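\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Xbar}{{\overline{X}}}
\newcommand{\Ybar}{{\overline{Y}}}
\newcommand{\rbar}{{\overline{r}}}
\newcommand{\Dt}{\widetilde{D}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
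\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal index and dimension for inclusions and 2-$C^*$-categories with arbitrary centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first study finite-index inclusions $\N\subset\M$ of von Neumann algebras, with no assumption on the centers. We extend the matrix dimension of Giorgetti and Longo to an operator $D:L^2(\Z(\N))\to L^2(\Z(\M))$, and prove that an element $c\in\Z(\M)$ dominates the index of some conditional expectation if and only if $c\geq DD^*$. In particular the minimal index is $\|D\|^2$. Minimal expectations are characterized by spherical states, which need not be normal. We determine the set of all values of the index, and show that a connected inclusion has a unique minimal expectation exactly when $DD^*$ is recurrent. A connected inclusion may have no expectation with scalar index. We then extend the norm formula and the spherical characterization to all rigid 2-$C^*$-categories, and prove that the dimension operator is additive and multiplicative.
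\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Jones defined the index of a type $\mathrm{II}_1$ subfactor by means of the trace \cite{Jon83}. In Kosaki's extension \cite{Kos86} the index is attached to a conditional expectation $E:\M\to\N$, and one obtains an invariant of the subfactor by minimizing over $E$. Hiai \cite{Hia88}, Longo \cite{Lon89} and Havet \cite{Hav90} proved that exactly one expectation attains the minimum. The square root of the minimal index is additive and multiplicative, and Longo and Roberts \cite{LoRo97} recognized it as a dimension function, defined on every rigid 2-$C^*$-category with simple units.

For general von Neumann algebras $\Ind(E)$ is an element of the center $\Z(\M)$ \cite{BDH88}, and one minimizes its norm. Jolissaint \cite{Jol91} showed that the minimum is always attained. For connected inclusions with finite-dimensional centers the minimizer is unique and has scalar index, by work of Havet \cite{Hav90} and Teruya \cite{Ter92}. In the same setting Giorgetti and Longo \cite{GiLo19} proved that the minimal index is the squared norm of an additive and multiplicative matrix dimension (see also \cite{BDH14}). They characterized minimality by a spherical state on $\N'\cap\M$, and carried the theory over to rigid 2-$C^*$-categories with finite-dimensional centers.

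Less is known about infinite-dimensional centers. Fidaleo and Isola \cite{FiIs96} studied the minimal index for atomic centers and found that uniqueness can fail. For atomic centers, our statements on the minimal index, on scalar indices and on uniqueness may overlap with theirs, and we claim no priority in that case. Related work includes Popa's comparison of the index with the norm of the inclusion graph for atomic algebras \cite{Pop21}, Kawakami's reduction theory for the index \cite{Kaw90}, and Zito's bundle description of 2-$C^*$-categories with arbitrary centers \cite{Zit07}. The extension to arbitrary centers is proposed in \cite{GiLo19}, and Giorgetti \cite[Problems 4.1--4.3]{Gio19} divided it into three questions. Is there a canonical minimal expectation with scalar index when the centers are atomic? What are dimension and standard solutions beyond finite-dimensional centers? What replaces the matrix dimension when the centers are diffuse?

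The purpose of this paper is to remove the hypothesis on the centers and to answer these questions. The starting point is that an entry of the matrix dimension can be written as
\[
\inf_h\ \tfrac12\big(\nu(E(h))+\mu(E^{-1}(h^{-1}))\big),
\]
where $h$ runs over the positive invertible elements of $\N'\cap\M$ and $\nu,\mu$ are characters of the two centers. This expression makes sense for all positive functionals, and it turns out to be bilinear in their square roots $\nu^{1/2}$, $\mu^{1/2}$. It therefore defines an operator $D$. No direct integrals or separability assumptions are needed.

In Section \ref{sec:main} we construct $D$ and prove the main result, Theorem \ref{thm:main}: an expectation with $\Ind(E)\leq c$ exists if and only if $DD^*\leq c$, and minimality is equivalent to sphericality. The formula for the minimal index and the spherical characterization also hold for the Watatani index of $C^*$-algebras.

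In Section \ref{sec:values} we determine which elements of $\Z(\M)$ are equal to the index of an expectation (Theorem \ref{thm:values}).

In Section \ref{sec:unique} we give necessary and sufficient conditions for each remaining conclusion of the finite-dimensional theory: uniqueness of the minimal expectation (Theorem \ref{thm:unique}), existence of one with scalar index (Corollary \ref{cor:scalar}), and existence of a normal faithful spherical state (Theorem \ref{thm:normal}).

In Section \ref{sec:examples} we show that each of these conclusions can fail. We also see that there may be no minimal expectation invariant under the automorphisms of the inclusion. In this sense the first question has a negative answer.

In Section \ref{sec:cats} we treat arbitrary rigid 2-$C^*$-categories. We prove additivity and multiplicativity of the dimension operator (Theorem \ref{thm:functor}), and characterize the cases where the minimal index itself is multiplicative (Corollary \ref{cor:mult}).

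Sections \ref{sec:values} and \ref{sec:unique} concern von Neumann algebras only. For $C^*$-algebras the infimum defining the minimal index need not be attained (Example \ref{ex:cstar}), and we leave open the description of the set of indices.

\section{Minimal index, spherical states and dimension operator}\label{sec:main}

Let $\N\subset\M$ be a unital inclusion of von Neumann algebras and put $\A:=\N'\cap\M$. For a normal faithful conditional expectation $E:\M\to\N$, let $E^{-1}$ be the dual operator-valued weight from $\N'$ to $\M'$, and let $\Ind(E):=E^{-1}(1)$. We write $\cE(\M,\N)$ for the set of those $E$ whose index is bounded. We always assume that this set is not empty, i.e., that the inclusion has \emph{finite index}. The dual expectation is $E':=\Ind(E)^{-1}E^{-1}$.

\begin{definition}
The \textbf{minimal index} is $[\M:\N]_0:=\inf_{E\in\cE(\M,\N)}\|\Ind(E)\|$, and $E$ is \textbf{minimal} if it attains the infimum. The inclusion is \textbf{connected} if $\Z(\N)\cap\Z(\M)=\CC1$.
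\end{definition}

Let $E\in\cE(\M,\N)$ have Jones projection $e_\N$. By \cite[Sec.\ 3]{BDH88} there is a family $(m_i)$ in $\M$ with $\sum m_ie_\N m_i^*=1$ and $E^{-1}(y)=\sum m_iym_i^*$ for $y\in\N'$. Tensoring both algebras with a type I factor does not change the relative commutant, the centers, the set of expectations or their indices. If this factor is large enough, it contains isometries $s_i$ with orthogonal ranges, and the family can be replaced by the single element $\sum m_i\otimes s_i^*$. Hence in the proofs we may assume that every $E\in\cE(\M,\N)$ has a \emph{finite quasi-basis} $(u_i)$:
\begin{equation}\label{eq:basis}
x=\sum_i u_iE(u_i^*x)=\sum_iE(xu_i)u_i^*\quad(x\in\M),\qquad E^{-1}(t)=\sum_iu_itu_i^*\quad(t\in\A).
\end{equation}

For an inclusion of unital $C^*$-algebras we let $\cE(\M,\N)$ be the set of expectations with a finite quasi-basis, and we define $E^{-1}$ on $\A$ by \eqref{eq:basis}. Then $\Ind(E)$ is Watatani's index \cite{Wat90}. The following standard facts hold in both settings.

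\begin{lemma}\label{lem:basic}
Let $E\in\cE(\M,\N)$.
\begin{itemize}
\item[(i)] $E$ maps $\A$ to $\Z(\N)$ and $E^{-1}$ maps $\A$ to $\Z(\M)$. For positive $t\in\A$ we have $t\leq\|\Ind(E)\|E(t)$ and $t\leq E^{-1}(t)$.
\item[(ii)] There is a bounded linear map $\sigma:\A\to\A$ with $E(ts)=E(s\sigma(t))$ and $E^{-1}(st)=E^{-1}(\sigma(t)s)$ for $s,t\in\A$.
\item[(iii)] The elements of $\cE(\M,\N)$ are exactly the maps $F=E(w^*\cdot w)$, where $w\in\A$ is invertible and $E(w^*w)=1$. On $\A$ we have $F^{-1}=E^{-1}(w^{-1}\cdot w^{*-1})$. One can choose $w$ with spectrum in $(0,\infty)$, and then $w^*w=1$ implies $F=E$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The claim on $E(\A)$ is clear. If $(v_j)$ is another quasi-basis and $x\in\M$, then
\[
x\sum_iu_itu_i^*=\sum_{i,j}v_jE(v_j^*xu_i)tu_i^*=\sum_jv_jtv_j^*\,x .
\]
So $E^{-1}(t)$ is central and independent of the quasi-basis. Let $u$ be the row $(u_i)$. Since $x$ is the product of $u$ with the column $(E(u_i^*x))$, we get $x^*x\leq\|u\|^2E(x^*x)$, and $\|u\|^2=\|\Ind(E)\|$. The column $r=(E(u_i^*))$ satisfies $ur=1$ and $r^*r=1$, and the projection $rr^*$ commutes with $\diag(t)$. Thus $t=urr^*\diag(t)u^*\leq E^{-1}(t)$.

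(ii) Put $\sigma(t):=\sum_iu_iE(tu_i^*)$. By \eqref{eq:basis}, $E(x\sigma(t))=E(tx)$ for all $x\in\M$. Since $E$ is faithful and $\N$-bimodular, this gives $\sigma(t)\in\A$. It also gives $u_j\sigma(t)=\sum_iu_iE(tu_i^*u_j)$, whence
\[
E^{-1}(\sigma(t)s)=\sum_{i,j}u_i\,s\,E(tu_i^*u_j)u_j^*=E^{-1}(st).
\]

(iii) For $w$ as stated, $(u_iw^{-1})$ is a quasi-basis of $E(w^*\cdot w)$, which gives the formula for $F^{-1}$. Conversely let $F\in\cE(\M,\N)$, and regard $\M$ as a Hilbert $\N$-module with inner product $E(x^*y)$. The operator $Ry:=\sum_iu_iF(u_i^*y)$ satisfies $E(x^*Ry)=F(x^*y)$. So it is positive and commutes with left multiplications, and exchanging $E$ and $F$ shows that it is invertible. Every continuous function of $R$ is an $\M$-$\N$-bimodule map, hence the right multiplication by an element of $\A$. Apply this to $R^{1/2}$ and its resolvents. We get $R^{1/2}x=xw$, where $w\in\A$ has spectrum in $(0,\infty)$, and $F(x)=E(w^*xw)$. Finally, a unitary with positive spectrum equals $1$.
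\end{proof}

We write $\A_{++}$ for the set of positive invertible elements of $\A$.

\begin{definition}
For positive functionals $\nu$ on $\Z(\N)$ and $\mu$ on $\Z(\M)$, the \textbf{dimension form} is
\begin{equation}\label{eq:Delta}
\Delta(\nu,\mu):=\inf_{h\in\A_{++}}\tfrac12\big(\nu(E(h))+\mu(E^{-1}(h^{-1}))\big).
\end{equation}
\end{definition}

By Lemma \ref{lem:basic} (iii) and the substitution $h\mapsto w^*hw$, this number does not depend on $E$. The right hand side is Alberti's expression \cite{Alb83} for the fidelity of $\nu\circ E$ and $\mu\circ E^{-1}$.

For a commutative von Neumann algebra $P=L^\infty(\Omega,m)$ let $L^2(P):=L^2(\Omega,m)$ be its standard form. The map $\nu\mapsto\nu^{1/2}:=(d\nu/dm)^{1/2}$ is a bijection from the normal positive functionals onto the positive vectors. We denote the support of $\nu$ by $s(\nu)$. If $P$ is a commutative $C^*$-algebra, every positive functional on $P$ has a square root in $L^2(P^{**})$.

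\begin{theorem}\label{thm:main}
Let $\N\subset\M$ be any finite-index inclusion of von Neumann algebras.
\begin{itemize}
\item[(1)] There is a unique bounded operator $D:L^2(\Z(\N))\to L^2(\Z(\M))$ such that
\begin{equation}\label{eq:D}
\langle D\nu^{1/2}|\mu^{1/2}\rangle=\Delta(\nu,\mu)
\end{equation}
for all normal positive $\nu,\mu$.
\item[(2)] Let $c\in\Z(\M)$ be positive. There is $E\in\cE(\M,\N)$ with $\Ind(E)\leq c$ if and only if $DD^*\leq c$ as operators on $L^2(\Z(\M))$. In particular,
\[
[\M:\N]_0=\|D\|^2 .
\]
\item[(3)] There is a unique bounded operator $\Dt:L^2(\Z(\N)^{**})\to L^2(\Z(\M)^{**})$ satisfying \eqref{eq:D} for all positive $\nu,\mu$. Its norm $d$ satisfies $d^2=[\M:\N]_0$, and there are states $\nu,\mu$ with
\begin{equation}\label{eq:PF}
\Dt\nu^{1/2}=d\,\mu^{1/2},\qquad \Dt^*\mu^{1/2}=d\,\nu^{1/2}.
\end{equation}
\item[(4)] For $E\in\cE(\M,\N)$ the following are equivalent:
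\begin{itemize}
\item[$(a)$] $E$ is minimal.
\item[$(b)$] There is a state $\omega$ on $\N'\cap\M$ such that $\omega=\omega\circ E=\omega\circ E'$ and $\omega(\Ind(E))=\|\Ind(E)\|$.
\item[$(c)$] $\mu\circ E^{-1}=\|\Ind(E)\|\,\nu\circ E$ on $\N'\cap\M$, for all states $\nu,\mu$ satisfying \eqref{eq:PF}.
\end{itemize}
In this case, restriction to the two centers is a bijection from the states in $(b)$ onto the pairs of states in \eqref{eq:PF}. The states in $(b)$ are traces, and they are the same for all minimal expectations.
\end{itemize}
Statements (3) and (4) also hold for inclusions of unital $C^*$-algebras with finite Watatani index.
\end{theorem}

\begin{definition}
We call $D$ the \textbf{dimension operator}, $\Dt$ the \textbf{universal dimension operator} and $d$ the \textbf{scalar dimension}. A pair of states satisfying \eqref{eq:PF} is a \textbf{Perron--Frobenius pair}; we call $\nu$ a \textbf{left state} and $\mu$ a \textbf{right state}. The states in $(b)$ are the \textbf{spherical states}.
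\end{definition}

The proof uses only a few properties of $E$ and $E^{-1}$ on $\A$. We isolate them, so that the same proof serves in Section \ref{sec:cats}.

\begin{definition}\label{def:system}
A \textbf{system} consists of a non-zero unital $C^*$-algebra $\A$, commutative unital $C^*$-algebras $P,Q$, unital $*$-homomorphisms $\ell:P\to\Z(\A)$ and $\rho:Q\to\Z(\A)$, and positive linear maps $\varphi:\A\to P$ and $\psi:\A\to Q$, such that:
\begin{itemize}
\item[(S1)] $\varphi(\ell(a)t)=a\varphi(t)$ and $\psi(\rho(b)t)=b\psi(t)$ for $a\in P$, $b\in Q$, $t\in\A$;
\item[(S2)] for some $\kappa>0$, $t\leq\kappa\,\ell(\varphi(t))$ and $t\leq\kappa\,\rho(\psi(t))$ for all $t\geq0$;
\item[(S3)] for some bounded linear $\sigma:\A\to\A$, $\varphi(ts)=\varphi(s\sigma(t))$ and $\psi(st)=\psi(\sigma(t)s)$ for all $s,t$.
\end{itemize}
It is \textbf{normal} if $\A,P,Q$ are von Neumann algebras and $\ell,\rho,\varphi,\psi$ are normal. A second system is \textbf{equivalent} to the first if it is obtained by replacing $\varphi,\psi$ with $\varphi(w^*\cdot w)$, $\psi(w^{-1}\cdot w^{*-1})$ for an invertible $w\in\A$.
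\end{definition}

By (S2), $\varphi$ and $\psi$ are faithful. The bidual of a system is a normal system, by separate weak$^*$ continuity. We abbreviate $\nu\circ\varphi$ to $\nu\varphi$, define $\Delta$ by \eqref{eq:Delta} with $\varphi,\psi$ in place of $E,E^{-1}$, and put
\begin{equation}\label{eq:d}
d:=\inf_{h\in\A_{++}}\|\varphi(h)\|^{1/2}\,\|\psi(h^{-1})\|^{1/2}.
\end{equation}
Both $\Delta$ and $d$ are invariant under equivalence. Rescaling $h$ by positive numbers gives
\begin{equation}\label{eq:upper}
\Delta(\nu,\mu)\leq d\,\nu(1)^{1/2}\mu(1)^{1/2}.
\end{equation}
For a central projection $z\in\A$ let $\Delta_z$ be the form of the system restricted to $z\A$, with $\Delta_0=0$. The infimum splits along $z$, and testing it on multiples of $z$ bounds each part:
\begin{equation}\label{eq:split}
\Delta=\Delta_z+\Delta_{1-z},\qquad\Delta_z(\nu,\mu)^2\leq\nu\varphi(z)\,\mu\psi(z).
\end{equation}

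\begin{lemma}\label{lem:balanced}
If $\nu\varphi=\mu\psi=:\tau$, then $\Delta(a^2\nu,b^2\mu)=\tau(\ell(a)\rho(b))$ for all positive $a\in P$, $b\in Q$.
\end{lemma}

\begin{proof}
The left hand side is the infimum of $\frac12\tau(\ell(a)^2h+\rho(b)^2h^{-1})$. As $\ell(a)$ and $\rho(b)$ are central, $\ell(a)^2h+\rho(b)^2h^{-1}\geq2\ell(a)\rho(b)$. For the opposite inequality take $h=(\rho(b)+\varepsilon)(\ell(a)+\varepsilon)^{-1}$ and let $\varepsilon\to0$.
\end{proof}

In a normal system the hypothesis of this lemma can always be arranged locally.

\begin{lemma}\label{lem:local}
Let the system be normal, and let $\nu,\mu$ be normal and positive. There are central projections $z_n\in\A$ increasing to $z:=\ell(s(\nu))\rho(s(\mu))$, and elements $k_n\in(z_n\A)_{++}$, such that
\[
\nu\varphi(k_ntk_n)=\mu\psi(k_n^{-1}tk_n^{-1})=:\tau_n(t),\qquad t\in z_n\A .
\]
\end{lemma}

\begin{proof}
Both $\nu\varphi$ and $\mu\psi$ are faithful on $z\A$. By the Radon--Nikodym theorem there are central projections $z_n\uparrow z$ with $n^{-1}\nu\varphi\leq\mu\psi\leq n\,\nu\varphi$ on $z_n\Z(\A)$. For positive $t\in z_n\A$, (S2) and (S1) give
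\[
\mu\psi(t)\leq\kappa\,\mu\psi\big(z_n\ell(\varphi(t))\big)\leq\kappa n\,\nu\varphi\big(\ell(\varphi(t))\big)\leq\kappa n\|\varphi(1)\|\,\nu\varphi(t).
\]
Symmetrically, $\nu\varphi\leq C\mu\psi$ on $z_n\A$ for some constant $C$.

Sakai's theorem \cite[Thm.\ 1.24.3]{Sak71} states that a normal positive functional dominated by another one $\chi$ has the form $\chi(g\cdot g)$ with $g\geq0$. Hence $\mu\psi=\nu\varphi(g\cdot g)$ on $z_n\A$ for a positive $g\in z_n\A$. If $e\leq z_n$ is the spectral projection of $g$ for $[0,\varepsilon]$, then $\nu\varphi(e)\leq C\varepsilon^2\nu\varphi(e)$. So $e=0$ for small $\varepsilon$, and $g$ is invertible in $z_n\A$. Take $k_n:=g^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:operator}
For a normal system there is a unique bounded operator $D:L^2(P)\to L^2(Q)$ satisfying \eqref{eq:D} for all normal positive $\nu,\mu$. It preserves positivity, and $\|D\|\leq d$.
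\end{proposition}

\begin{proof}
Define $B(\nu^{1/2},\mu^{1/2}):=\Delta(\nu,\mu)$ on pairs of positive vectors. Fix $\nu,\mu$, take $z,z_n,\tau_n$ from Lemma \ref{lem:local}, and let $a\in P$, $b\in Q$ be positive. The projection $1-z$ is the sum of two central projections, one annihilated by $\nu\varphi$ and the other by $\mu\psi$. So $\Delta_{1-z}(a^2\nu,b^2\mu)=0$ by \eqref{eq:split}. Also by \eqref{eq:split}, $\Delta_{z-z_n}(a^2\nu,b^2\mu)\to0$. After the substitution $h\mapsto k_nhk_n$, the computation of Lemma \ref{lem:balanced} applies to $\Delta_{z_n}$, and we obtain
\[
B(a\nu^{1/2},b\mu^{1/2})=\lim_n\tau_n(\ell(a)\rho(b)).
\]
Any two positive vectors are bounded multiples of their sum. Hence $B$ is additive and positively homogeneous in each variable. It extends to a bilinear form on the real $L^2$-spaces, and $|B(\xi,\eta)|\leq B(|\xi|,|\eta|)\leq d\|\xi\|\|\eta\|$ by \eqref{eq:upper}. Let $D$ be the complexification of the corresponding operator.
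\end{proof}

We shall use repeatedly that $|D\xi|\leq D|\xi|$, and likewise for $D^*$, so that norms can be computed on positive vectors. The next statement is an analogue of Gagliardo's converse to the Schur test \cite{Gag65}. Let $K$ be the set of pairs of self-adjoint elements $(a,b)\in P\oplus Q$ such that
\[
\varphi(h)\leq a\quad\text{and}\quad\psi(h^{-1})\leq b\qquad\text{for some }h\in\A_{++}.
\]

\begin{proposition}\label{prop:duality}
(i) For a normal system, a self-adjoint pair $(a,b)$ belongs to $K$ if and only if
\begin{equation}\label{eq:dual}
\nu(a)+\mu(b)\geq2\Delta(\nu,\mu)
\end{equation}
for all normal positive $\nu,\mu$. Moreover $d=\|D\|$, and the infimum \eqref{eq:d} is attained.

(ii) For any system, the operator $\Dt$ of the bidual system satisfies \eqref{eq:D} for all positive $\nu,\mu$, and $d=\|\Dt\|$. A pair of states satisfies \eqref{eq:PF} if and only if $\Delta(\nu,\mu)=d$, and such pairs exist.
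\end{proposition}

\begin{proof}
The set $K$ is convex, because inversion is operator convex, and it is stable under adding positive elements. So a hermitian functional $(\nu,\mu)$ that is bounded below on $K$ is positive, and then its infimum on $K$ is $2\Delta(\nu,\mu)$. By the Hahn--Banach theorem, the norm closure of $K$ is described by \eqref{eq:dual} for all positive $\nu,\mu$. For a normal system, the weak$^*$ closure is described by \eqref{eq:dual} for all normal positive $\nu,\mu$.

(i) We show that $K$ is weak$^*$ closed. By the Krein--\v{S}mulian theorem it suffices to consider a net $(a_i,b_i)\to(a,b)$ in $K$ that is bounded by a constant $C$. By (S2) the corresponding elements satisfy $h_i\leq\kappa C$ and $h_i^{-1}\leq\kappa C$. Passing to a subnet, $h_i\to h\in\A_{++}$ and $h_i^{-1}\to k$ in the weak$^*$ topology. The matrices $\left(\begin{smallmatrix}h_i&1\\1&h_i^{-1}\end{smallmatrix}\right)$ are positive, hence so is their limit, which means $h^{-1}\leq k$. Thus $\varphi(h)\leq a$ and $\psi(h^{-1})\leq\psi(k)\leq b$.

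The pair $(\|D\|1,\|D\|1)$ satisfies \eqref{eq:dual}, so it lies in $K$. Since $\|D\|\leq d$, this proves the remaining claims.

(ii) Every positive invertible element of $\A^{**}$ is $e^x$ with $x=x^*$. By Kaplansky's theorem, $x$ is the strong limit of a bounded self-adjoint net $x_i\in\A$, and then $e^{\pm x_i}\to e^{\pm x}$ strongly. So the system and its bidual have the same form $\Delta$. Now \eqref{eq:upper} gives $\|\Dt\|\leq d$. The pair $(\|\Dt\|1,\|\Dt\|1)$ lies in the norm closure of $K$, which gives $d\leq\|\Dt\|$.

Hence $d$ is the supremum of $\Delta$ on the weak$^*$ compact set of pairs of states. It is attained because $\Delta$, as an infimum of continuous functions, is upper semicontinuous. The equivalence with \eqref{eq:PF} is the case of equality in the Cauchy--Schwarz inequality.
\end{proof}

Call a system \emph{minimal} if $\|\varphi(1)\|\|\psi(1)\|=d^2$. Call a pair of states $(\nu,\mu)$ \emph{spherical} if there is a state $\omega$ on $\A$ with
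\begin{equation}\label{eq:spherical}
\nu\varphi=\|\varphi(1)\|\,\omega,\qquad\mu\psi=\|\psi(1)\|\,\omega .
\end{equation}

\begin{proposition}\label{prop:spherical}
A system has a spherical pair if and only if it is minimal, and then the spherical pairs are exactly the Perron--Frobenius pairs. The state $\omega$ of a spherical pair is a trace with $\omega\ell=\nu$ and $\omega\rho=\mu$. It does not change if the system is replaced by an equivalent minimal one.
\end{proposition}

\begin{proof}
By an equivalence with scalar $w$ we may assume $\|\varphi(1)\|=\|\psi(1)\|=:\delta$, so that $\delta\geq d$. If $(\nu,\mu)$ is spherical, Lemma \ref{lem:balanced} gives $\delta=\Delta(\nu,\mu)\leq d$. So the system is minimal and the pair is Perron--Frobenius.

Conversely, let $\delta=d=\Delta(\nu,\mu)$. Then
\[
\nu\varphi(h)+\mu\psi(h^{-1})\geq2d\geq\nu\varphi(1)+\mu\psi(1),\qquad h\in\A_{++}.
\]
Thus $\nu\varphi(1)=\mu\psi(1)=d$, and the left hand side has a minimum at $h=1$. Differentiating along $h=e^{sx}$ with $x=x^*$ gives $\nu\varphi(x)=\mu\psi(x)$. So the pair is spherical. Since $\nu$ vanishes on the positive element $d-\varphi(1)$, we have $\omega(\ell(a))=d^{-1}\nu(a\varphi(1))=\nu(a)$. Similarly $\omega\rho=\mu$.

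By (S3), $\omega(ts)=\omega(s\sigma(t))$ and $\omega(st)=\omega(\sigma(t)s)$, so $\omega(st)=\omega(s\sigma^2(t))$. For $x:=t-\sigma(t)$ we get
\[
\omega(x^*x)+\omega(xx^*)=\omega\big(x^*(x+\sigma(x))\big)=\omega\big(x^*(t-\sigma^2(t))\big)=0 .
\]
Hence $\omega(sx)=0$ for all $s$, that is, $\omega(st)=\omega(s\sigma(t))=\omega(ts)$.

Finally, let $w$ define an equivalent minimal system, normalized in the same way. Its state for the pair $(\nu,\mu)$ is $\omega(w^*\cdot w)=\omega(w^{-1}\cdot w^{*-1})$. For $h:=w^*w$ this gives $\omega((h-1)^2h^{-1})=\omega(h+h^{-1}-2)=0$. Therefore $\omega((ww^*-1)^2)=\omega((h-1)^2)=0$, and $\omega(w^*tw)=\omega(tww^*)=\omega(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:basic}, each $E\in\cE(\M,\N)$ defines a system with $P=\Z(\N)$, $Q=\Z(\M)$, $\varphi=E$ and $\psi=E^{-1}$, where $\ell,\rho$ are the inclusion maps. All these systems are equivalent. Every index has the form $\psi(h^{-1})$ with $\varphi(h)=1$. Conversely, given $h\in\A_{++}$, the element $w=(h\varphi(h)^{-1})^{1/2}$ defines an expectation with index $\psi(\varphi(h)h^{-1})\leq\|\varphi(h)\|\psi(h^{-1})$. It follows that $[\M:\N]_0=d^2$ with $d$ as in \eqref{eq:d}, and that some expectation has index at most $c$ if and only if $(1,c)\in K$.

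Now (1) is Proposition \ref{prop:operator}, and (3) is Proposition \ref{prop:duality} (ii). By Proposition \ref{prop:duality} (i), $(1,c)\in K$ if and only if
\[
\|\xi\|^2+\langle c\eta|\eta\rangle\geq2\langle\xi|D^*\eta\rangle\qquad\text{for all }\xi,\eta\geq0.
\]
The worst case is $\xi=D^*\eta$, so the condition says that $\|D^*\eta\|^2\leq\langle c\eta|\eta\rangle$ for $\eta\geq0$. This extends to all $\eta$ because $|D^*\eta|\leq D^*|\eta|$. So (2) holds.

For (4), note that a state $\mu$ on $\Z(\M)$ with $\mu(\Ind(E))=\|\Ind(E)\|$ satisfies $\mu\circ E^{-1}=\|\Ind(E)\|\,\mu\circ E'$. Hence the state of a spherical pair satisfies $(b)$, and a state satisfying $(b)$ is the state of the spherical pair formed by its restrictions. Condition $(c)$ says that all Perron--Frobenius pairs are spherical. So (4) follows from Proposition \ref{prop:spherical}. The proofs of (3) and (4) do not require the system to be normal, and therefore apply to $C^*$-algebras.
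\end{proof}

\begin{remark}\label{rmk:matrix}
Let $q\in\Z(\N)$ and $p\in\Z(\M)$ be minimal projections, with normal characters $\nu,\mu$, and let $z=pq$. Then $\Delta(\nu,\mu)=\Delta_z(\nu,\mu)$ by \eqref{eq:split}. If $z\neq0$, put $\lambda=\nu(E(z))$. The expectation $\lambda^{-1}E(\cdot)z$ for the subfactor $\N z\subset z\M z$ has quasi-basis $(\lambda^{1/2}zu_iz)$, so its system is $(\lambda^{-1}\nu\varphi,\lambda\mu\psi)$ on $z\A$. Therefore $\Delta(\nu,\mu)=[z\M z:\N z]_0^{1/2}$. For atomic centers $D$ is the matrix with these entries. In particular, for finite-dimensional centers it is the matrix dimension of \cite{GiLo19}, and \eqref{eq:PF} are the Perron--Frobenius equations found there.
\end{remark}

\begin{remark}
The requirement $\omega(\Ind(E))=\|\Ind(E)\|$ in $(b)$ is automatic if $E$ has scalar index. It is absent from the corresponding statement in the preprint version of \cite{GiLo19}, but it is needed even in finite dimensions. For $\CC\subset\CC^2$ the map $E'$ is the identity on $\A=\CC^2$. So $\omega=E$ is invariant under $E$ and $E'$ for every faithful state $E$, while only the uniform state is minimal.
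\end{remark}

\section{Values of the index}\label{sec:values}

In this section and the next, $\N\subset\M$ is a finite-index inclusion of von Neumann algebras, and $\varphi,\psi$ are the restrictions of $E,E^{-1}$ to $\A$. By Theorem \ref{thm:main}, all indices lie in
\[
\cI:=\{c\in\Z(\M):c\geq DD^*\},
\]
and every element of $\cI$ dominates an index. We now determine which elements of $\cI$ are indices.

For a projection $e\in\A$ let $s_l(e)\in\Z(\N)$ and $s_r(e)\in\Z(\M)$ be the smallest projections in these algebras that majorize $e$. If $t\geq0$ has support $e$, then by faithfulness $s_l(e)$ and $s_r(e)$ are the supports of $\varphi(t)$ and $\psi(t)$.

\begin{definition}
The inclusion is \textbf{orientable} if there is a projection $e\in\N'\cap\M$ with $s_l(e)=1$ and $s_r(1-e)=1$. It is \textbf{nowhere orientable} if there is no non-zero projection $z\in\Z(\N)\cap\Z(\M)$ such that $\N z\subset\M z$ is orientable.
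\end{definition}

To explain the name, think of $e$ as a set of edges of a Bratteli diagram. Direct these edges from the side of $\N$ to the side of $\M$, and all other edges the opposite way. The condition says that every vertex has an outgoing edge.

Orientability passes to direct summands and direct sums. So every inclusion is the direct sum of an orientable and a nowhere orientable part, and a connected inclusion is of one of the two kinds. The next theorem therefore covers all cases.

\begin{theorem}\label{thm:values}
(i) If $\N\subset\M$ is orientable, then $\{\Ind(E):E\in\cE(\M,\N)\}=\cI$.

(ii) If $\N\subset\M$ is nowhere orientable, then $E\mapsto\Ind(E)$ is a bijection from $\cE(\M,\N)$ onto the set of minimal elements of the ordered set $\cI$.
\end{theorem}

A subfactor is orientable exactly when it is reducible. In that special case the theorem is Hiai's result \cite{Hia88} that the indices form a half-line or a single point.

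\begin{lemma}\label{lem:extend}
Let $e,f\in\A$ be orthogonal projections, not both zero, with $f\leq s_l(e)$ and $e\leq s_r(f)$. Then $\N\subset\M$ has a non-zero orientable direct summand.
\end{lemma}

\begin{proof}
The conditions pass to increasing limits, so by Zorn's lemma we may assume that the pair $(e,f)$ is maximal. Put $q=s_l(e)$ and $p=s_r(f)$, so that $e+f\leq pq$. The projections
\[
e_1=e+p(1-q),\qquad f_1=f+q(1-p)
\]
are orthogonal and lie under $p\vee q$, while $s_l(e_1)$ and $s_r(f_1)$ both majorize $p\vee q$. So $(e_1,f_1)$ satisfies the conditions, and maximality gives $p=q=:z\in\Z(\N)\cap\Z(\M)$. Then $z\neq0$ and $s_l(e)=z=s_r(z-e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
(i) Let $c\in\cI$ and choose $E$ with $\Ind(E)\leq c$. Let $e$ be as in the definition, and put $f=1-e$. If $q$ is the spectral projection of $\varphi(e)$ for $[0,1/(2\kappa)]$, then $qe\leq1/2$ by (S2). So $qe=0$, and hence $q=0$. Thus $\varphi(e)$ is invertible, and so is $\psi(f)$ for the same reason.

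Define $x_n\in\Z(\N)$ and $y_n\in\Z(\M)$ by $x_0=y_0=1$ and
\[
x_{n+1}=\varphi(e)^{-1}\big(1-\varphi(y_n^{-1}f)\big),\qquad y_{n+1}=\psi(f)^{-1}\big(c-\psi(x_n^{-1}e)\big).
\]
We have $x_1=1$, and $y_1\geq1$ because $\psi(1)\leq c$. The recursion preserves order, so both sequences increase. They are bounded by $\varphi(e)^{-1}$ and $\psi(f)^{-1}c$. By normality their limits $x,y$ form a fixed point of the recursion. This says that $h:=xe+y^{-1}f\in\A_{++}$ satisfies $\varphi(h)=1$ and $\psi(h^{-1})=c$. So $E(h^{1/2}\cdot h^{1/2})$ has index $c$.

(ii) We claim that $\Ind(F)\leq\Ind(E)$ implies $F=E$. Write $F=E(w^*\cdot w)$ with $w$ of positive spectrum, and put $h=w^*w$. Then $\varphi(h-1)=0$ and $\psi(h^{-1}-1)\leq0$. In terms of positive and negative parts,
\[
\varphi((h-1)_+)=\varphi((h-1)_-),\qquad\psi((h^{-1}-1)_+)\leq\psi((h^{-1}-1)_-).
\]
Let $e$ and $f$ be the spectral projections of $h$ for $(0,1)$ and $(1,\infty)$. Taking supports gives $s_l(f)=s_l(e)$ and $s_r(e)\leq s_r(f)$. By Lemma \ref{lem:extend}, $e=f=0$. So $h=1$ and $F=E$.

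The claim shows that $E\mapsto\Ind(E)$ is injective. If $c\in\cI$ and $c\leq\Ind(E)$, there is $F$ with $\Ind(F)\leq c$; then $F=E$, so $c=\Ind(E)$. Thus every index is minimal in $\cI$. Conversely, a minimal element of $\cI$ dominates an index, and so equals it.
\end{proof}

\section{Uniqueness of the minimal expectation}\label{sec:unique}

The operator $T:=d^{-2}DD^*$ on $L^2(\Z(\M))$ is a positive contraction that preserves positivity. The following notion extends Vere-Jones' recurrence for countable non-negative matrices \cite{VeJo67}.

\begin{definition}
The inclusion is \textbf{recurrent} if $\sum_{n\geq0}\langle T^n\eta|\eta\rangle=\infty$ for every non-zero positive $\eta\in L^2(\Z(\M))$.
\end{definition}

\begin{theorem}\label{thm:unique}
For a connected inclusion the following are equivalent:
\begin{itemize}
\item[$(a)$] The minimal expectation is unique.
\item[$(b)$] Every minimal expectation has scalar index.
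\item[$(c)$] $d^2\,1$ is a minimal element of $\cI$.
\item[$(d)$] The inclusion is recurrent.
\end{itemize}
\end{theorem}

\begin{proof}
The equivalence of $(b)$ and $(c)$ is immediate from Theorem \ref{thm:main} (2).

$(a)\Rightarrow(b)$. Suppose that the minimal expectation $E$ has $\Ind(E)\neq d^2$. Then $\Ind(E)\leq d^2g$, where $g=1-\varepsilon p$ for some $0<\varepsilon<1$ and some non-zero projection $p\in\Z(\M)$. The element $h:=g\varphi(g)^{-1}\in\Z(\A)$ satisfies $\varphi(h)=1$ and
\[
\psi(h^{-1})=g^{-1}\psi(\varphi(g))\leq g^{-1}\Ind(E)\leq d^2 .
\]
So $E(h^{1/2}\cdot h^{1/2})$ is minimal, and hence equal to $E$. By faithfulness $h=1$, so $p\in\Z(\N)$. By connectedness $p=1$. But then $\|\Ind(E)\|<d^2$, which is impossible.

$(b)\Rightarrow(a)$. Let $E$ and $F=E(w^*\cdot w)$ be minimal, with $w$ of positive spectrum. Put $h=w^*w$ and $k=(1+h)/2$. Then $\varphi(k)=1$ and $k^{-1}\leq(1+h^{-1})/2$, so $E(k^{1/2}\cdot k^{1/2})$ is minimal too. By $(b)$, $\psi$ takes the value $d^2$ on both sides of this inequality. By faithfulness it is an equality, which forces $h=1$. So $F=E$.

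The remaining implications follow the usual proof that transience is equivalent to a Hardy inequality, cf.\ \cite[Sec.\ 1.5]{FOT94}. Note that $(c)$ fails exactly when $T+v\leq1$ for some non-zero positive $v\in\Z(\M)$.

$(d)\Rightarrow(c)$. Given such a $v$, choose $\xi\geq0$ with $\eta:=v^{1/2}\xi\neq0$. For $0<s<1$ we have $v\leq1-sT$. Hence
\[
\sum_ns^n\langle T^n\eta|\eta\rangle=\langle v^{1/2}(1-sT)^{-1}v^{1/2}\xi|\xi\rangle\leq\|\xi\|^2 .
\]
Letting $s\uparrow1$ shows that the inclusion is not recurrent.

$(c)\Rightarrow(d)$. Let $\eta\geq0$ be non-zero with $\sum_n\langle T^n\eta|\eta\rangle<\infty$. For $0<s<1$ put $f_s:=\sum_ns^nT^n\eta\geq\eta$, and define $v_s\in\Z(\M)$ by $v_s:=\eta/f_s$, with $0/0=0$. The self-adjoint operator $sT+v_s$ preserves positivity and fixes $f_s$. So it commutes with the support projection of $f_s$, and by the Schur test it has norm $1$ on that support. On the complement it equals $sT$. Thus $sT+v_s\leq1$.

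As $s\uparrow1$, the $f_s$ increase to a function $f$ with $\int f\eta<\infty$. So $f$ is finite almost everywhere on the support of $\eta$. Hence the $v_s$ decrease to $v=\eta/f\neq0$, and $T+v\leq1$.
\end{proof}

Theorems \ref{thm:values} and \ref{thm:unique} together give the following.

\begin{corollary}\label{cor:scalar}
For a connected inclusion, the set of scalars that occur as indices is
\begin{itemize}
\item $[d^2,\infty)$ if the inclusion is orientable;
\item $\{d^2\}$ if it is recurrent and not orientable;
\item empty otherwise.
\end{itemize}
In particular, there is a minimal expectation with scalar index if and only if the inclusion is orientable or recurrent.
\end{corollary}

\begin{theorem}\label{thm:normal}
A connected inclusion has a normal spherical state if and only if $d^2$ is an eigenvalue of $DD^*$. In this case the normal spherical state is unique and faithful, and the minimal expectation is unique and has scalar index.
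\end{theorem}

\begin{proof}
A normal spherical state restricts to normal states $\nu,\mu$ with $\langle D\nu^{1/2}|\mu^{1/2}\rangle=d=\|D\|$, so $DD^*\mu^{1/2}=d^2\mu^{1/2}$. Conversely, if $\eta$ is a unit eigenvector for $d^2$, then $d=\|D^*\eta\|\leq\|D^*|\eta|\|\leq d$. So $\mu^{1/2}:=|\eta|$ and $\nu^{1/2}:=d^{-1}D^*|\eta|$ define normal states with $\Delta(\nu,\mu)=d$. Then $\omega=\nu\circ E=\mu\circ E'$ is a normal spherical state, where $E$ is any minimal expectation.

Since $E$ and $E'$ are faithful, the support of a normal spherical state equals both $s(\nu)$ and $s(\mu)$. By connectedness it is $1$. Every minimal $E$ satisfies $\omega(d^2-\Ind(E))=0$, and therefore has scalar index. By Theorem \ref{thm:unique} the minimal expectation is unique.

Uniqueness of $\omega$ follows as in \cite{GiLo19}. The maps $E$ and $E'$ extend to orthogonal projections on $L^2(\A,\omega)$. For $t\in\A$ the bounded sequence $(EE')^n(t)$ converges there, by von Neumann's theorem on alternating projections, and hence converges weak$^*$ in $\A$. The limit is fixed by $E$ and $E'$, so it is a scalar. Every normal spherical state takes this value at $t$.
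\end{proof}

Thus the finite-dimensional picture, with a unique minimal expectation and a normal faithful spherical state, persists exactly when $D$ attains its norm.

\section{Examples}\label{sec:examples}

Let $G$ be a connected simple bipartite graph of bounded degree, with vertex classes $V_0,V_1$. Let $\M_G$ be the direct sum over $y\in V_1$ of the matrix algebras indexed by the neighbours of $y$, and embed $\N_G=\ell^\infty(V_0)$ diagonally. An expectation is given by positive weights on the edges, with
\begin{equation}\label{eq:graph}
\sum_{y\sim x}\lambda(x,y)=1,\qquad\Ind(E)(y)=\sum_{x\sim y}\lambda(x,y)^{-1}.
\end{equation}
By Remark \ref{rmk:matrix}, $D$ is the adjacency matrix from $V_0$ to $V_1$.

\begin{example}[No normal spherical state]
If $G$ is the two-sided infinite path, then $d^2=4$ and $T$ is the lazy simple random walk on $\ZZ$. This walk is recurrent and has no eigenvector in $\ell^2$. So the minimal expectation is unique, but no spherical state is normal.
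\end{example}

\begin{example}[No invariant minimal expectation]
If $G$ is the $k$-regular tree with $k\geq3$, then $d^2=4(k-1)$ \cite{Kes59}. Directing all edges towards an end shows that the inclusion is orientable. So it has minimal expectations with scalar index. The graph automorphisms preserving $V_0$ act on the inclusion and are transitive on the edges. The only invariant expectation therefore has $\lambda=1/k$, and its index is $k^2>4(k-1)$. Hence the minimal expectation is not unique, and none can be chosen naturally with respect to isomorphisms of inclusions, cf.\ \cite[Problem 4.1]{Gio19}.
\end{example}

The next example shows that the third case of Corollary \ref{cor:scalar} occurs. It rests on the impossibility of choosing an end measurably in certain two-ended graphs, a familiar obstruction in measurable combinatorics, cf.\ \cite{CMT16}.

\begin{proposition}
There is a connected inclusion of von Neumann algebras with separable preduals and minimal index $5$, for which no expectation has scalar index.
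\end{proposition}

\begin{proof}
Let $\Gamma=\langle a,b\mid a^2=b^2=1\rangle$ act on $\Omega=\{0,1\}^\Gamma$ by the Bernoulli shift, with the uniform product measure. The action is essentially free, and $ba$ acts ergodically. Let $U\subset\Omega$ be the set of points whose coordinate at the identity is $1$. Consider the diagonal inclusion
\[
\N=L^\infty(\Omega)\ \subset\ \M=(\N\rtimes\langle a\rangle)\oplus(\N\rtimes\langle b\rangle)\oplus L^\infty(U).
\]
It is connected by ergodicity, and $\A=\N\oplus\N\oplus L^\infty(U)$ by freeness. As in \eqref{eq:graph}, an expectation is given by weights $\alpha,\beta,\gamma\in L^\infty(\Omega)$ on the three summands, with $\alpha+\beta+\gamma=1$ and $\gamma=0$ outside $U$. Its index is
\[
\Big(\frac1\alpha+\frac1{\alpha\circ a}\Big)\oplus\Big(\frac1\beta+\frac1{\beta\circ b}\Big)\oplus\frac1\gamma .
\]
The choice $\gamma=1_U/5$, $\alpha=\beta$ gives index at most $5$.

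Suppose that $\Ind(E)\leq c$ for a number $c$, and put $p=c\alpha-1$ and $q=c\beta-1$. Then $p,q>0$ and
\begin{equation}\label{eq:pq}
p\cdot(p\circ a)\geq1,\qquad q\cdot(q\circ b)\geq1,\qquad p+q\leq c-2-1_U,
\end{equation}
with equality throughout if $\Ind(E)=c$. With positive probability, the first $n$ of the points $x,ax,bax,\dots$ all lie in $U$. Sum the last inequality over these points, using $p+p\circ a\geq2$ and $q+q\circ b\geq2$. We get $2(n-1)\leq n(c-3)$ for all $n$. So $c\geq5$, and the minimal index is $5$.

Now suppose that $\Ind(E)=c$. Then $p+q\geq2$, and the equalities in \eqref{eq:pq} give, almost everywhere,
\[
q(x)\leq1\ \Rightarrow\ p(x)\geq1\ \Rightarrow\ p(ax)\leq1\ \Rightarrow\ q(ax)\geq1\ \Rightarrow\ q(bax)\leq1 .
\]
Since $ba$ is ergodic and measure preserving, the set $S=\{q\leq1\}$ is null or conull. From $q\cdot(q\circ b)=1$ we see that $S\cup bS$ is conull. So $S$ is conull, and the same identity forces $q=1$. By symmetry $p=1$. Then $1_U=c-4$ is constant, a contradiction.
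\end{proof}

\begin{example}[No minimal expectation for $C^*$-algebras]\label{ex:cstar}
Let $W=\ZZ\cup\{\infty\}$ be the one-point compactification. Embed $\N=C(W)$ in $\M=C(W,M_2(\CC))\oplus\CC$ by
\[
f\mapsto\big(n\mapsto\diag(f(n),f(n+1))\big)\oplus f(0).
\]
Let $G$ be the graph with $V_0=\ZZ$, with a vertex $y_n$ joined to $n$ and $n+1$ for each $n$, and with one more vertex joined to $0$. By Lemma \ref{lem:basic} (iii), the expectations of finite Watatani index are given by those weights on $G$ for which $\lambda(n,y_n)$ has a limit in $(0,1)$ as $|n|\to\infty$.

The operator $\Dt$ is the direct sum of the adjacency matrix $D$ of $G$ and the number $2$, which comes from the point at infinity. We have
\[
(D^*Df)(n)=f(n-1)+2f(n)+f(n+1)+\delta_{n,0}f(0).
\]
With $\theta=(\sqrt5-1)/2$, the positive $\ell^2$-vector $f(n)=\theta^{|n|}$ is an eigenvector with eigenvalue $2+\sqrt5>4$. By the Schur test and Theorem \ref{thm:main} (3), $[\M:\N]_0=d^2=2+\sqrt5$.

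By Theorem \ref{thm:normal} applied to $\N_G\subset\M_G$, the only weights on $G$ with index at most $d^2$ are $\lambda(n,y)=(Df)(y)/(d^2f(n))$. For them $d^2\lambda(n,y_n)$ equals $1+\theta$ if $n\geq0$ and $1+\theta^{-1}$ if $n<0$. There is no limit at infinity, so $\N\subset\M$ has no minimal expectation.
\end{example}

\section{Dimension theory for rigid 2-$C^*$-categories}\label{sec:cats}

We use the conventions of \cite{LoRo97}, \cite{GiLo19}. Let $\C$ be a strict 2-$C^*$-category. We may assume that it has direct sums and sub-1-arrows \cite[App.]{LoRo97}. The \emph{center} of an object $\N$ is the commutative $C^*$-algebra $\Z(\N):=\Hom(I_\N,I_\N)$, on which we impose no condition. A \emph{conjugate} of $X:\N\to\M$ is a 1-arrow $\Xbar:\M\to\N$ admitting a \emph{solution} $r:I_\N\Rightarrow\Xbar\otimes X$, $\rbar:I_\M\Rightarrow X\otimes\Xbar$ of the equations
\[
(\rbar^*\otimes1_X)(1_X\otimes r)=1_X,\qquad(r^*\otimes1_\Xbar)(1_\Xbar\otimes\rbar)=1_\Xbar .
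\]
We assume that $\C$ is \emph{rigid}, i.e., that every 1-arrow has a conjugate. We call $\C$ a 2-$W^*$-category if its spaces of 2-arrows are dual spaces and both compositions are separately weak$^*$ continuous.

Given a solution, let $\A_X:=\Hom(X,X)$, $P:=\Z(\N)$, $Q:=\Z(\M)$, and
\[
\ell(a):=1_X\otimes a,\quad\rho(b):=b\otimes1_X,\quad\varphi_X(t):=r^*(1_\Xbar\otimes t)r,\quad\psi_X(t):=\rbar^*(t\otimes1_\Xbar)\rbar .
\]

\begin{lemma}\label{lem:cat}
For $X\neq0$ these data form a system, which is normal if $\C$ is a 2-$W^*$-category. The systems given by the various solutions form one equivalence class. If $z\in\A_X$ is a central projection, the restriction to $z\A_X$ is given by a solution for the corresponding sub-1-arrow.
\end{lemma}

\begin{proof}
(S1) follows from the interchange law. For $t\geq0$ we have the Pimsner--Popa inequalities
\[
t\leq\psi_X(1)\otimes1_X\otimes\varphi_X(t),\qquad t\leq\psi_X(t)\otimes1_X\otimes\varphi_X(1),
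\]
which hold for arbitrary centers \cite[Lem.\ 2.7]{LoRo97}, \cite[Sec.\ 1]{Zit07}. They give (S2). For (S3), consider the two transpositions
\[
t':=(r^*\otimes1)(1\otimes t\otimes1)(1\otimes\rbar),\qquad t'':=(1\otimes\rbar^*)(1\otimes t\otimes1)(r\otimes1).
\]
By the conjugate equations they are bounded algebra anti-isomorphisms of $\A_X$ onto $\A_\Xbar$, and
\begin{align*}
r^*(1\otimes t)&=r^*(t'\otimes1),&(t\otimes1)\rbar&=(1\otimes t')\rbar,\\
(1\otimes t)r&=(t''\otimes1)r,&\rbar^*(t\otimes1)&=\rbar^*(1\otimes t'').
\end{align*}
Define $\sigma$ by $\sigma(t)''=t'$. Then $\varphi_X(ts)=r^*(t'\otimes s)r=\varphi_X(s\sigma(t))$ and $\psi_X(st)=\rbar^*(s\otimes t')\rbar=\psi_X(\sigma(t)s)$.

The conjugate is unique up to a unitary, which does not affect $\varphi_X,\psi_X$. For fixed $\Xbar$, the solutions are exactly the pairs $(1\otimes w)r$, $(w^{*-1}\otimes1)\rbar$ with $w\in\A_X$ invertible \cite{LoRo97}, \cite[Sec.\ 1]{Zit07}. This proves the second claim.

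If $z$ is a central projection, then $\sigma(z)=z$ by faithfulness of $\varphi_X$. So $z'=z''=(z')^*$ is a projection. Compressing $r$ and $\rbar$ by $z'\otimes z$ and $z\otimes z'$ gives the required solution.
\end{proof}

In particular the dimension form of $X$ is intrinsic:
\begin{equation}\label{eq:DeltaX}
\Delta_X(\nu,\mu)=\inf_{(r,\rbar)}\tfrac12\big(\nu(r^*r)+\mu(\rbar^*\rbar)\big).
\end{equation}

\begin{definition}
The \textbf{universal dimension operator} $\Dt_X:L^2(\Z(\N)^{**})\to L^2(\Z(\M)^{**})$ is the operator of this form, and $d_X:=\|\Dt_X\|$. In a 2-$W^*$-category we also have the \textbf{dimension operator} $D_X:L^2(\Z(\N))\to L^2(\Z(\M))$. Both are zero if $X=0$. Left and right states are defined by \eqref{eq:PF}.

A solution is \textbf{standard} if $\|r\|=\|\rbar\|$ and there are states $\nu,\mu,\omega$ on $\Z(\N),\Z(\M),\A_X$ with $\nu\varphi_X=\mu\psi_X=\|r\|^2\omega$.
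\end{definition}

\begin{theorem}\label{thm:catmin}
Let $X$ be a non-zero 1-arrow in a rigid 2-$C^*$-category. Then
\[
\inf_{(r,\rbar)}\|r\|\,\|\rbar\|=d_X .
\]
A solution with $\|r\|=\|\rbar\|$ attains the infimum if and only if it is standard. The states $\omega$ that occur are traces, are the same for all standard solutions, and correspond bijectively to the Perron--Frobenius pairs of $\Dt_X$. In a 2-$W^*$-category standard solutions exist, and $d_X=\|D_X\|$.
\end{theorem}

\begin{proof}
Apply Propositions \ref{prop:duality} and \ref{prop:spherical} to the systems of Lemma \ref{lem:cat}.
\end{proof}

\begin{theorem}\label{thm:functor}
In every rigid 2-$C^*$-category,
\[
\Dt_{I_\N}=1,\qquad\Dt_\Xbar=\Dt_X^*,\qquad\Dt_{X\oplus Y}=\Dt_X+\Dt_Y,\qquad\Dt_{Y\otimes X}=\Dt_Y\Dt_X,
\]
whenever the direct sum or the product is defined. In a rigid 2-$W^*$-category the same identities hold for $D$.
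\end{theorem}

\begin{proof}
Replacing every space of 2-arrows by its bidual turns $\C$ into a 2-$W^*$-category \cite[Sec.\ 2.5]{Fer24}. Indeed, the functors $1_Y\otimes(\cdot)$ and $(\cdot)\otimes1_X$ extend normally, and the relations among them persist by separate continuity. The system of $X$ in the new category is the bidual of its system in $\C$, so its dimension operator is $\Dt_X$. After completing under sub-1-arrows, it is therefore enough to treat $D$ in a 2-$W^*$-category.

\emph{Unit and conjugation.} For $I_\N$ we can take $\varphi=\psi=\mathrm{id}$, and Lemma \ref{lem:balanced} with $\mu=\nu$ gives $D_{I_\N}=1$. The formula for $\Xbar$ follows from the symmetry of \eqref{eq:DeltaX}.

\emph{Additivity.} Let $u:X\Rightarrow X\oplus Y$ and $v:Y\Rightarrow X\oplus Y$ be the isometries of the direct sum. The direct sum of two solutions has $\varphi_{X\oplus Y}(t)=\varphi_X(u^*tu)+\varphi_Y(v^*tv)$, and similarly for $\psi$. Testing the infimum on block diagonal $h$ gives $\Delta_{X\oplus Y}\leq\Delta_X+\Delta_Y$. The reverse inequality follows from $u^*h^{-1}u\geq(u^*hu)^{-1}$ and $v^*h^{-1}v\geq(v^*hv)^{-1}$.

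\emph{Multiplicativity.} Let $X:\N\to\M$ and $Y:\M\to\cL$. Given solutions for $X$ and $Y$, define for $t\in\A_{Y\otimes X}$
\begin{align*}
L(t)&:=(r_Y^*\otimes1_X)(1_\Ybar\otimes t)(r_Y\otimes1_X)\in\A_X,\\
R(t)&:=(1_Y\otimes\rbar_X^*)(t\otimes1_\Xbar)(1_Y\otimes\rbar_X)\in\A_Y .
\end{align*}
The product solution $(1_\Xbar\otimes r_Y\otimes1_X)r_X$, $(1_Y\otimes\rbar_X\otimes1_\Ybar)\rbar_Y$ satisfies
\begin{equation}\label{eq:LR}
\varphi_{Y\otimes X}=\varphi_XL,\qquad\psi_{Y\otimes X}=\psi_YR,\qquad\psi_XL=\varphi_YR .
\end{equation}
In the last identity both sides send $t$ to $(r_Y\otimes\rbar_X)^*(1_\Ybar\otimes t\otimes1_\Xbar)(r_Y\otimes\rbar_X)$.

Fix normal positive functionals $\nu$ on $\Z(\N)$ and $\lambda$ on $\Z(\cL)$. We must show that
\[
\delta(Y,X):=\Delta_{Y\otimes X}(\nu,\lambda)-\langle D_X\nu^{1/2}|D_Y^*\lambda^{1/2}\rangle
\]
vanishes. By the previous step, $\delta$ is additive under direct sums in each variable. We claim that, for any choice of solutions,
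\begin{equation}\label{eq:error}
|\delta(Y,X)|^2\leq\|r_Y\|^2\,\|\rbar_X\|^2\,\nu\varphi_X(1)\,\lambda\psi_Y(1).
\end{equation}
Both terms of $\delta$ are non-negative, so it suffices to bound each. For the first, use \eqref{eq:split} and \eqref{eq:LR}, together with $L(1)\leq\|r_Y\|^2$ and $R(1)\leq\|\rbar_X\|^2$. For the second, \eqref{eq:split} gives $\|D_X\nu^{1/2}\|^2\leq\|\rbar_X\|^2\nu\varphi_X(1)$ and $\|D_Y^*\lambda^{1/2}\|^2\leq\|r_Y\|^2\lambda\psi_Y(1)$.

Suppose first that there are solutions, and a normal positive $\mu$ on $\Z(\M)$, with
\begin{equation}\label{eq:match}
\nu\varphi_X=\mu\psi_X,\qquad\mu\varphi_Y=\lambda\psi_Y .
\end{equation}
As in the case of simple units \cite{LoRo97}, \eqref{eq:LR} then gives $\nu\varphi_{Y\otimes X}=\lambda\psi_{Y\otimes X}$. By Lemma \ref{lem:balanced},
\[
\Delta_{Y\otimes X}(\nu,\lambda)=\mu\psi_X(L(1))=\mu\big(\varphi_Y(1)\psi_X(1)\big).
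\]
The same lemma gives $\langle D_X\nu^{1/2}|b\mu^{1/2}\rangle=\mu(b\,\psi_X(1))$ for positive $b\in\Z(\M)$. If $\mu_1$ is normal and orthogonal to $\mu$, then \eqref{eq:split} with $z=\rho(s(\mu))$ shows that $\Delta_X(\nu,\mu_1)=0$. Hence $D_X\nu^{1/2}=\psi_X(1)\mu^{1/2}$. Likewise $D_Y^*\lambda^{1/2}=\varphi_Y(1)\mu^{1/2}$. So $\delta(Y,X)=0$ in this case.

In general, fix any solutions and put
\[
\mu(b):=\nu\varphi_X(b\otimes1_X)+\lambda\psi_Y(1_Y\otimes b),\qquad b\in\Z(\M).
\]
Then $\nu\varphi_X$ is supported in $s(\mu)\otimes1_X\otimes s(\nu)$, and $\lambda\psi_Y$ is supported in $s(\lambda)\otimes1_Y\otimes s(\mu)$. Apply Lemma \ref{lem:local} to $X$ with $(\nu,\mu)$ and to $Y$ with $(\mu,\lambda)$. We obtain central projections $z_n\in\A_X$ and $y_n\in\A_Y$ with
\[
\nu\varphi_X(1-z_n)\to0,\qquad\lambda\psi_Y(1-y_n)\to0 .
\]
Write $X=X_n\oplus X_n^\perp$ and $Y=Y_n\oplus Y_n^\perp$ accordingly. By Lemmas \ref{lem:local} and \ref{lem:cat}, $X_n$ and $Y_n$ have solutions satisfying \eqref{eq:match}. Therefore $\delta(Y_n,X_n)=0$, and
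\[
\delta(Y,X)=\delta(Y,X_n^\perp)+\delta(Y_n^\perp,X_n).
\]
Both terms tend to zero, by \eqref{eq:error} applied to the compressions of the fixed solutions.
\end{proof}

For finite-dimensional centers, the sufficiency of the condition in the next corollary was proved in \cite{GiLo19}.

\begin{corollary}\label{cor:mult}
Let $X:\N\to\M$ and $Y:\M\to\cL$ be non-zero. Then $d_{Y\otimes X}\leq d_Yd_X$, with equality if and only if some right state of $X$ is a left state of $Y$. An alternating product $\cdots\otimes X\otimes\Xbar\otimes X$ with $n$ factors has scalar dimension $d_X^{\,n}$.
\end{corollary}

\begin{proof}
The inequality follows from Theorem \ref{thm:functor}. The norm of $\Dt_{Y\otimes X}$ is attained at a pair of states, by Proposition \ref{prop:duality}. So equality holds if and only if $\langle\Dt_X\nu^{1/2}|\Dt_Y^*\lambda^{1/2}\rangle=d_Xd_Y$ for some states $\nu,\lambda$. By the Cauchy--Schwarz inequality, this means that $\Dt_X\nu^{1/2}=d_X\mu^{1/2}$ and $\Dt_Y^*\lambda^{1/2}=d_Y\mu^{1/2}$ for a state $\mu$. Equivalently, $(\nu,\mu)$ and $(\mu,\lambda)$ are Perron--Frobenius pairs. The last claim follows from the $C^*$-identity.
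\end{proof}

We finally return to inclusions. Unital $C^*$-algebras, $*$-homomorphisms $\N\to M_n(\M)$ (not necessarily unital) and intertwiners form a 2-$C^*$-category. Von Neumann algebras and normal homomorphisms give a 2-$W^*$-category in the same way. If $E$ has a finite quasi-basis $(u_i)$, then by \eqref{eq:basis} the inclusion map $\iota:\N\to\M$ has the conjugate and the solution
\[
\overline\iota(x)=\big(E(u_i^*xu_j)\big)_{i,j},\qquad r=\big(E(u_i^*)\big)_i,\qquad\rbar=(u_i^*)_i ,
\]
cf.\ \cite{KPW04}, \cite{Gio21}. For this solution $\varphi_\iota=E$ and $\psi_\iota=E^{-1}$ on $\A_\iota=\N'\cap\M$. So the dimension operators of $\iota$ are those of Section \ref{sec:main}. In particular, Example \ref{ex:cstar} shows that standard solutions need not exist outside 2-$W^*$-categories. We also obtain the following extension of results in \cite{KoLo92} and \cite{GiLo19}.

\begin{corollary}
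For arbitrary finite-index inclusions of von Neumann algebras $\cL\subset\N\subset\M$ we have $D_{\cL\subset\M}=D_{\N\subset\M}D_{\cL\subset\N}$. The equality $[\M:\cL]_0=[\M:\N]_0[\N:\cL]_0$ holds if and only if some right state of $\cL\subset\N$ is a left state of $\N\subset\M$. In the Jones tower $\N\subset\M\subset\M_1\subset\cdots$ we always have $[\M_k:\N]_0=[\M:\N]_0^{\,k+1}$.
\end{corollary}

\begin{proof}
After tensoring with a type I factor as in Section \ref{sec:main}, the first two claims are cases of Theorem \ref{thm:functor} and Corollary \ref{cor:mult}. The inclusion $\M\subset\M_1$ is anti-isomorphic to $\M'\subset\N'$ through the modular conjugation of $\M$, by a map that fixes $\Z(\M)$ pointwise. Since $(E')^{-1}=E(\Ind(E)\,\cdot\,)$ \cite[Sec.\ 4]{Gio21}, the system of $E'$ is equivalent to that of $E$ with its two sides exchanged. So the dimension operators along the tower are $D,D^*,D,\dots$, and the last claim follows from the $C^*$-identity.
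\end{proof}

\end{document}
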